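\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[width=15cm,height=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian H\"older inequalities without derivatives]
{A derivative-free proof of the improved H\"older and reverse H\"older
inequalities for Gaussian random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the two-sided Gaussian H\"older inequality of Chen, Dafnis and
Paouris, for arbitrary covariances and real exponents, from the classical
inequalities of H\"older and Jensen. Nothing is differentiated. Iterating
H\"older's inequality gives hypercontractivity and its reverse. Jensen's
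inequality and a telescoping argument then pass from one function to many.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $U,V$ be positive random variables, and write $\|U\|_p=(\E U^p)^{1/p}$ and
$p'=p/(p-1)$. H\"older's inequality and its reverse form say that
\begin{equation}\label{holder}
 \E UV\le\|U\|_p\|V\|_{p'}\quad(p>1),
 \qquad
 \E UV\ge\|U\|_p\|V\|_{p'}\quad(p<1,\ p\ne0).
\end{equation}
When $U$ and $V$ are functions of jointly normal variables with correlation
$\rho$, the conjugacy relation $(p-1)(p'-1)=1$ can be relaxed by putting
$\rho^2$ in place of $1$. How much more than \eqref{holder} does it take to
prove this? We show that Jensen's inequality is enough, even for the following
general statement, which is the main theorem of \cite{CDP}.

\begin{theorem}[Chen, Dafnis and Paouris]\label{main}
Let $X=(X_1,\ldots,X_m)$ be a centered Gaussian vector in
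$\R^{n_1}\times\cdots\times\R^{n_m}$ with block covariance matrix $T=(T_{ij})$.
Given real numbers $p_1,\ldots,p_m$, put
\[
 P=\diag(p_1T_{11},\ldots,p_mT_{mm}).
\]
Let $f_i:\R^{n_i}\to[0,\infty)$ be measurable for $1\le i\le m$.
\begin{itemize}
\item[$(i)$] If $P-T$ is positive semi-definite $(T\le P)$, then
\begin{equation}\label{upper}
 \E\prod_{i=1}^m f_i(X_i)\le\prod_{i=1}^m\|f_i(X_i)\|_{p_i}.
\end{equation}
\item[$(ii)$] If $T-P$ is positive semi-definite $(T\ge P)$, then
\begin{equation}\label{lower}
 \E\prod_{i=1}^m f_i(X_i)\ge\prod_{i=1}^m\|f_i(X_i)\|_{p_i}.
\end{equation}
\end{itemize}
\end{theorem}

Here $\|U\|_0=\exp\E\log U$ and $\infty\cdot0=0$. We read $\|U\|_p$ as $0$ when
$p<0$ and $\E U^p=\infty$, and when $p=0$ and $\E\log^-U=\infty$.

\begin{remark}\label{signs}
The matrix $T$ may be singular. If $T_{ii}=0$, then $p_i$ affects neither the
hypothesis nor the conclusion, and we set $p_i=1$. The diagonal blocks then show
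that every $p_i\ge1$ in $(i)$ and every $p_i\le1$ in $(ii)$.
\end{remark}

Our argument can be seen in a case of the sharp Young inequality.

\begin{example}\label{three}
Let $X_1,X_2,X_3$ be standard and jointly normal with sum zero, and let
$p_i=3/2$. Every entry of $P-T$ equals $1/2$. So if $W$ is an independent
centered normal variable of variance $1/2$, the three variables $X_i+W$ are
independent. Denote by $Sf(x)=\exp\E\log f(x+W)$ the geometric mean over $W$,
and put $Mf(x)=\|f(x+X_1)\|_{3/2}$. Then
\[
 \E\prod_{i=1}^3 Sf_i(x_i+X_i)
 \le\prod_{i=1}^3\E f_i(x_i+X_i+W)
 \le\prod_{i=1}^3 SMf_i(x_i).
\]
The first step is Jensen's inequality. The second involves one function at a
time and is a form of hypercontractivity. The result would be \eqref{upper} but
for the smoothing $S$, which acts first on the left and last on the right.
Because of this order, the smoothings do not pile up when the inequality is
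repeated. If we cut $X$ into $n$ independent pieces and apply it to each, only
the smoothing for a single piece remains, and it disappears as $n\to\infty$.
\end{example}

Two proofs of Theorem \ref{main} are given in \cite{CDP}. One cuts $X$ into
small pieces and bounds the error on each by Gaussian integration by parts. The
other differentiates along the Ornstein--Uhlenbeck semigroup. Neeman \cite{Nee}
and Ledoux \cite{Led} put the semigroup computation in the form of a general
condition on a Hessian, and the method remains in use in the recent extension
\cite{LH}. Stochastic calculus was applied by Neveu \cite{Nev} to
hypercontractivity and by Lehec \cite{Leh} to the Brascamp--Lieb inequality,
which contains \eqref{upper}. Barthe and Wolff \cite{BW} obtain \eqref{lower} by
mass transportation, and note that the semigroup proof is simpler.

The semigroup proof is the simplest earlier one that we know. It needs smooth
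functions, the heat equation, integration by parts and differentiation under the
integral. For a reader who takes all this for granted it is no longer than ours.
The simplification here is that none of it is needed. Besides \eqref{holder},
Jensen's inequality and basic measure theory, we use only that a centered
Gaussian law is determined by its covariance and that independent Gaussian
vectors add. Each step is an exact inequality between averages. There are no
error terms to sum, no extremizers to produce, and no need to normalize or
factor $T$.

Several ingredients are borrowed. The cutting of $X$ and the operators $M_s^q$
below occur in the first proof of \cite{CDP}. Adding an independent Gaussian
vector and applying Jensen's inequality is the usual way to compare Gaussian
laws in the convex order. Lemma \ref{one} restates the theorems of Nelson
\cite{Nel} and Borell \cite{Bor}, and the iteration by which we prove it is
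Boyd's power method \cite{Boyd}. Closest to that proof is the work of Caputo,
M\"unch and Salez \cite{CMS} and of Caputo and Salez \cite{CS}, who derive
entropy inequalities from the contraction of the Lipschitz constant of $\log f$.
What appears to be new is Lemma \ref{many}, with the resulting passage from one
function to many.

Section \ref{proof} contains the whole proof and relies on none of the cited
papers. Section \ref{connection} comments on its relation to hypercontractivity
and to the Brascamp--Lieb inequality.

\section{Proof of Theorem \ref{main}}\label{proof}

Call $f:\R^d\to(0,\infty)$ \emph{regular} if $\log f$ is bounded and Lipschitz,
and let $L(f)$ be the Lipschitz constant of $\log f$. Fix a centered Gaussian
vector $Z$ in $\R^d$. For $s\ge0$ and $q\in\R$, define
\[
 M_s^qf(x)=\|f(x+\sqrt s\,Z)\|_q .
\]
On regular functions these operators have three properties:
\begin{itemize}
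\item[$(P1)$] $M_s^qf$ is regular and $L(M_s^qf)\le L(f)$;
\item[$(P2)$] $M_s^qM_t^q=M_{s+t}^q$;
\item[$(P3)$] for fixed $q$, $M_s^qf/f\to1$ uniformly as
 $\delta:=\sqrt s\,L(f)\to0$.
\end{itemize}
The first follows from $f(x+\cdot)\le e^{L(f)|x-y|}f(y+\cdot)$ and the second
from Fubini's theorem. For the third, the ratio lies between
$\|e^{-\delta|Z|}\|_q$ and $\|e^{\delta|Z|}\|_q$.

\subsection{One function: iterating H\"older's inequality}

With two different exponents, $(P2)$ becomes an inequality.

\begin{lemma}\label{one}
Let $s,t\ge0$ and $p,q,r\in\R$ satisfy $(s+t)p=sq+tr$. For regular $f$,
\[
 M_s^qM_t^rf\le M_{s+t}^pf\quad\text{if }q\ge r,
 \qquad
 M_s^qM_t^rf\ge M_{s+t}^pf\quad\text{if }q\le r.
\]
\end{lemma}

\begin{proof}
Equality holds if $st=0$ or $q=r$. Otherwise, by continuity in the exponents, it
suffices to prove the inequalities when $pqr\ne0$ and $p$ lies strictly between
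$(sq+tr)/(s+t)$ and $q$. Replacing $f$ by $f^r$ and dividing the exponents by
$r$, we may take $r=1$; for $r<0$ this reverses both the hypothesis and the
conclusion. After a translation and a dilation, we may assume that $s+t=1$ and
compare the two sides at $x=0$. Now $p$ and $q$ are on the same side of $1$, and
\[
 \kappa:=\frac{s(q-1)}{p-1}\in(0,1).
\]

Let $Kf(x)=M_t^1f(\sqrt s\,x)$, and take norms and expectations with respect to
the law of $Z$. We have to compare with $1$ the ratio
\[
 R_{p,q}(f):=\frac{\|Kf\|_q}{\|f\|_p}=\frac{M_s^qM_t^1f(0)}{M_1^pf(0)}.
\]
By $(P1)$, $L(Kf)\le\sqrt s\,L(f)$. Also $K$ is symmetric, because the pair
$(Z,\sqrt s\,Z+\sqrt t\,Z')$ is exchangeable when $Z'$ is an independent copy of
$Z$.

Suppose that $q>1$ and put $g=(Kf)^{q-1}$. By \eqref{holder},
\[
 \|Kf\|_q\|g\|_{q'}=\E\,gKf=\E\,fKg\le\|f\|_p\|Kg\|_{p'},
\]
that is, $R_{p,q}(f)\le R_{q',p'}(g)$. The same step applied to $g$ gives
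$R_{q',p'}(g)\le R_{p,q}(h_1)$, where $h_1=(Kg)^{p'-1}$. Since $p'-1=1/(p-1)$,
we have $L(h_1)\le\kappa L(f)$. Repeating, we get regular functions $h_k$ with
\[
 R_{p,q}(f)\le R_{p,q}(h_k)\qquad\text{and}\qquad L(h_k)\le\kappa^kL(f).
\]
By $(P1)$ and $(P3)$, $R_{p,q}(h_k)\to1$. Hence $R_{p,q}(f)\le1$. If $q<1$, then
$p,q'<1$, so both uses of \eqref{holder} are reversed and $R_{p,q}(f)\ge1$.
\end{proof}

\subsection{Many functions: Jensen's inequality and telescoping}\label{sub}

A \emph{regular product} is a function $F(x)=\prod_{i=1}^mf_i(x_i)$ with every
$f_i$ regular. For $s\in[0,\infty)^m$ and $q\in\R^m$, let
\[
 M_s^qF(x)=\prod_{i=1}^mM_{s_i}^{q_i}f_i(x_i),
\]
with $Z=X_i$ in the $i$th factor. This is again a regular product, and
$(P2)$, $(P3)$ and Lemma \ref{one} apply factor by factor. From now on
$p=(p_1,\ldots,p_m)$, and a scalar in place of a vector stands for a constant
vector. For bounded measurable $G$ and $t\ge0$, set
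\[
 A_tG(x)=\E\,G(x+\sqrt t\,X).
\]
The operators $A_t$ preserve order and satisfy $A_sA_t=A_{s+t}$. Theorem
\ref{main} compares $A_1F(0)$ with $M_1^pF(0)$.

Let $W$ be a centered Gaussian vector whose covariance has diagonal blocks
$s_iT_{ii}$. If the other blocks vanish, independence gives
\begin{equation}\label{indep}
 \E F(x+W)=M_s^1F(x).
\end{equation}
Whatever the other blocks are, Jensen's inequality gives
\begin{equation}\label{jensen}
 \E F(x+W)\ge\exp\sum_{i=1}^m\E\log f_i(x_i+W_i)=M_s^0F(x).
\end{equation}

\begin{lemma}\label{many}
Let $F$ be a regular product and $t>0$. Fix $c\ge0$ with $c+p_i\ge0$ for all
$i$.
\begin{itemize}
\item[$(i)$] If $T\le P$, then $A_tS_tF\le S_tM_t^pF$, where
 $S_t=M^0_{(p-1)t}$.
\item[$(ii)$] If $T\ge P$, then $A_tS_tF\ge S_tM_t^pF$, where $S_t=M^1_{ct}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Take a centered Gaussian vector $W$, independent of $X$, with covariance
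$t(P-T)$. Then $\sqrt t\,X+W$ has the block diagonal covariance $tP$. By
\eqref{jensen}, \eqref{indep} and Lemma \ref{one}, which applies because
$p_i\ge1$,
\[
 A_tS_tF(x)\le\E F(x+\sqrt t\,X+W)=M^1_{pt}F(x)\le M^0_{(p-1)t}M_t^pF(x).
\]

$(ii)$ Let $D=\diag(T_{11},\ldots,T_{mm})$. By \eqref{indep}, $A_tS_tF(x)$ is
the mean of $F$ under the Gaussian law with center $x$ and covariance
\[
 t(T+cD)=t(T-P)+t(cD+P).
\]
Take a centered Gaussian vector $W$ with covariance $t(T-P)$. By \eqref{indep}
and \eqref{jensen},
\[
 A_tS_tF(x)=\E\,(M^1_{(c+p)t}F)(x+W)\ge M^0_{(1-p)t}M^1_{(c+p)t}F(x).
\]
Since $p_i\le1$, two applications of Lemma \ref{one} give
\[
 M^0_{(1-p)t}M^1_{(c+p)t}F\ge M^{(c+p)/(c+1)}_{(c+1)t}F\ge M^1_{ct}M_t^pF.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $F(x)=\prod_if_i(x_i)$ is a regular product, and let $t=1/n$.
If $T\le P$, apply Lemma \ref{many} to $F,M_t^pF,M_{2t}^pF,\ldots$ in turn:
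\[
 A_1S_tF\le A_{1-t}S_tM_t^pF\le A_{1-2t}S_tM_{2t}^pF\le\cdots\le S_tM_1^pF.
\]
If $T\ge P$, all these inequalities are reversed. As $n\to\infty$, $(P3)$ shows
that $S_tF\to F$ and $S_tM_1^pF\to M_1^pF$ uniformly. Evaluating at $x=0$, we
obtain \eqref{upper} and \eqref{lower}.

It remains to remove the regularity. If $\log f_i$ is bounded and measurable, it
is the limit, almost everywhere for the law of $X_i$, of uniformly bounded
Lipschitz functions. So the theorem extends to such $f_i$ by bounded
convergence.

In general, apply it to $(f_i\wedge k)+\varepsilon$ with $k\ge1$. Let
$\varepsilon\downarrow0$, using bounded convergence on the left and for $p_i>0$,
and monotone convergence for $p_i\le0$. This proves the theorem for
$f_i\wedge k$. Now let $k\uparrow\infty$. The left side converges monotonically,
and $\|f_i(X_i)\wedge k\|_{p_i}\uparrow\|f_i(X_i)\|_{p_i}$. Indeed, for
$p_i\ge0$ this is monotone convergence, and for $p_i<0$ it follows from
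$f_i^{p_i}\le(f_i\wedge k)^{p_i}\le f_i^{p_i}+k^{p_i}$. The product of these
nondecreasing sequences tends to the product of their limits, with
$\infty\cdot0=0$.
\end{proof}

\begin{remark}
If all the exponents in $(ii)$ are nonnegative, we can take $c=0$ and $t=1$.
Lemma \ref{many} is then \eqref{lower} for regular functions, and no telescoping
is needed.
\end{remark}

\section{Connection to hypercontractivity and the Brascamp--Lieb inequality}
\label{connection}

For $r=1$ and $s+t=1$, Lemma \ref{one} compares $\|Kf\|_q$ with $\|f\|_p$ when
$p-1=s(q-1)$. This is Nelson's inequality for $q>1$ and Borell's for $q<1$. In
\cite[Section 3.3]{CDP} both are derived from Theorem \ref{main}, and the
converse is observed for two standard Gaussian vectors with $T_{12}$ a multiple
of the identity. Subsection \ref{sub} proves the converse for every $m$ and $T$.
Thus the geometric Brascamp--Lieb inequality, which is equivalent to
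\eqref{upper} by \cite[Section 3.1]{CDP}, follows from reverse
hypercontractivity and Jensen's inequality.

One might try to skip Lemma \ref{many} and iterate H\"older's inequality on all
$m$ functions. When every $T_{ii}$ is the identity, the best choice of $f_i$
given the other functions satisfies
\[
 |p_i-1|\,L(f_i)\le\sum_{j\ne i}\|T_{ij}\|_{\rm op}\,L(f_j).
\]
This bound ignores the signs of the correlations. In Example \ref{three} it
gives a contraction only for a common exponent larger than $2$, whereas the
sharp exponent is $3/2$. The Gaussian result of \cite[Section 1.4]{CS} likewise
assumes a sign condition, on the inverse covariance. Jensen's inequality
\eqref{jensen} avoids the loss, because it reduces matters to one function
before any Lipschitz constant is estimated.

\begin{thebibliography}{99}

\bibitem{BW} F. Barthe and P. Wolff, \emph{Positive Gaussian kernels also have
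Gaussian minimizers}, Mem. Amer. Math. Soc. \textbf{276} (2022);
arXiv:1805.02455.

\bibitem{Bor} C. Borell, \emph{Positivity improving operators and
hypercontractivity}, Math. Z. \textbf{180} (1982), 225--234.

\bibitem{Boyd} D. W. Boyd, \emph{The power method for $\ell^p$ norms}, Linear
Algebra Appl. \textbf{9} (1974), 95--101.

\bibitem{CMS} P. Caputo, F. M\"unch and J. Salez, \emph{Entropy and curvature:
beyond the Peres--Tetali conjecture}, arXiv:2401.17148.

\bibitem{CS} P. Caputo and J. Salez, \emph{Entropy factorization via curvature},
arXiv:2407.13457.

\bibitem{CDP} W.-K. Chen, N. Dafnis and G. Paouris, \emph{Improved H\"older and
reverse H\"older inequalities for Gaussian random vectors}, Adv. Math.
\textbf{280} (2015), 643--689; arXiv:1306.2410.

\bibitem{Led} M. Ledoux, \emph{Remarks on Gaussian noise stability,
Brascamp--Lieb and Slepian inequalities}, Geometric Aspects of Functional
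Analysis, Lecture Notes in Math. \textbf{2116}, Springer, 2014, 309--333.

\bibitem{Leh} J. Lehec, \emph{Short probabilistic proof of the Brascamp--Lieb
and Barthe theorems}, Canad. Math. Bull. \textbf{57} (2014), 585--597.

\bibitem{LH} A.-J. Li and Q. Huang, \emph{Continuous improved H\"older and
reverse H\"older inequalities for Gaussian random vectors}, arXiv:2611.22143.

\bibitem{Nee} J. Neeman, \emph{A multidimensional version of noise stability},
Electron. Commun. Probab. \textbf{19} (2014); arXiv:1307.8082.

\bibitem{Nel} E. Nelson, \emph{The free Markoff field}, J. Funct. Anal.
\textbf{12} (1973), 211--227.

\bibitem{Nev} J. Neveu, \emph{Sur l'esp\'erance conditionnelle par rapport \`a
un mouvement brownien}, Ann. Inst. H. Poincar\'e Sect. B \textbf{12} (1976),
105--109.

\end{thebibliography}

\end{document}
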